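# Slow relaxation in memristive circuits: exact exponent, amplitude and thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disordered networks of memristors driven by constant voltages relax slowly. The evidence that this relaxation is a universal power law has so far been numerical and heuristic. We derive the law from the exact matrix equation for the internal memory, including its hard boundaries, for any ratio $R_{off}/R_{on}$. On every graph the disorder-averaged distance from the final state behaves as $\Lambda/t$, and we obtain an exact cavity formula for $\Lambda$. The density of loops bounds this amplitude from below but does not determine it. For ladders, strips and grounded lattices of any dimension the error term is independent of the number of memristors. In these circuits the law survives the thermodynamic limit, holds for single large samples, and is accompanied by a parameter-free aging function. For arbitrary topologies we also prove an upper bound of order $1/t$ that involves the graph only through its mean loop resistance, and show that its exponent is optimal.

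## I. Introduction

Resistors with memory [2] form networks whose collective dynamics is of interest both for analog computation and for the physics of disordered media. Power-law spectra have been measured in atomic switch networks [3]. The time such a network needs to settle also limits its speed as a computing device.

Caravelli, Traversa and Di Ventra [1] reduced a circuit of linear memristors to one matrix equation, in which the topology enters through the projector on the loop space. Their simulations with random constant sources gave a decay close to $t^{-0.93}$, with practically the same behavior on several graph families. They proposed a universal $1/t$ law, controlled by the density of loops. Their argument treats each memristor as relaxing exponentially and assumes a distribution for the rates.

To our knowledge this law has not been derived since. Zegarac and Caravelli [4] quote an exponent near $0.92$, and report a logarithmic regime in simulations with volatile, unequal devices. Mean-field reductions [5,6] describe fixed points and effective potentials. Lyapunov functions are known for the bulk equation [7], but the boundaries, where the relaxation ends, are a recognized obstacle for them [8,9]. Convergence theorems exist for other classes of memristor circuits [10], and do not concern this law.

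In this paper we obtain three results. First, we bound the relaxation by $1/t$ on arbitrary graphs and from arbitrary initial states. Second, we prove that the exponent is exactly one and compute the amplitude, with an error that is uniform in the size for local circuits. Third, we derive aging and self-averaging. None of these results requires weak nonlinearity.

Several tools are borrowed. We use the variational principle for monotone resistor networks [13], storage functions centered at a steady state [14], exponential weights [15], averaging over a single disorder variable [16], and isoperimetry for product measures [17].

## II. Methods

Consider a connected graph with $M$ edges and $L$ fundamental loops. Each edge carries a passive memristor in series with a constant voltage source. We exclude self-loops, and also bridges, which carry no current. The equation of Ref. [1] is

$$\frac{d\vec W}{dt}=\alpha\vec W-\frac1\beta\,\mathcal J\,(I+\xi\,\Omega W)^{-1}\Omega\vec S. \tag{1}$$

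Here $W=\mathrm{diag}(w_e)$ with $0\le w_e\le1$, $r=R_{off}/R_{on}>1$ and $\xi=r-1$. The matrix $\Omega=A^t(AA^t)^{-1}A$, with $A$ the cycle matrix, projects on the loop space $\mathcal C$.

Let $S_0$ be the maximal source amplitude. We absorb the polarities $\mathcal J$ in the orientation of the edges, replace $S$ by $-\mathcal JS/S_0$, and measure time in units of $\beta/S_0$. Equation (1) becomes

$$\dot w_e=i_e+\alpha w_e,\qquad i=G(R)S,\qquad G(R)=A^t(ARA^t)^{-1}A,\qquad R=I+\xi W. \tag{2}$$

As in Ref. [1] the boundaries are hard: $\dot w_e$ is set to zero when it points out of $[0,1]$. A Lipschitz vector field projected on a convex set in this way has a unique absolutely continuous solution [12].

Volatility introduces a time scale of its own, so **we always assume $|\alpha|t\le1$**. For $\alpha=0$ this covers all times.

The sources $S_e$ are independent, with a common even, log-concave density $p$ supported in $[-1,1]$. This includes the uniform density of Ref. [1]. We write $p_0=p(0)$, and $\mathbb E$ for the average over sources.

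For any diagonal $R$ with entries in $[1,r]$, the vector $j=G(R)y$ is the unique $j\in\mathcal C$ with $Rj-y\in\mathcal C^\perp$. We will use the standard relations

$$\Omega/r\le G\le\Omega,\qquad 1/G_{ee}=\min\{\langle j,Rj\rangle:\ j\in\mathcal C,\ j_e=1\}. \tag{3}$$

In particular $1/\Omega_{ee}$ is at most the length of any cycle through $e$. We call $\kappa=M^{-1}\sum_e1/\Omega_{ee}$ the *mean loop resistance*.

Let $g(x)=rx$ for $x>0$ and $g(x)=x$ for $x\le0$. The *steady current* $i^*$ is the unique minimizer on $\mathcal C$ of the strongly convex function $\frac12\langle j,g(j)\rangle-\langle S,j\rangle$. Equivalently,

$$i^*\in\mathcal C,\qquad g(i^*)-S\in\mathcal C^\perp. \tag{4}$$

Put $w_e^*=\mathbf 1\{i_e^*>0\}$ and $R^*=I+\xi W^*$. For $\alpha=0$ the state $w^*$ is almost surely the final state, as follows from Eq. (20) below. Our observable is

$$m(t)=\frac1M\sum_eu_e(t),\qquad u_e=|w_e-w_e^*|.$$

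It combines the two relaxation curves, towards $0$ and towards $1$, of Ref. [1].

To control large circuits we need a measure of locality. For positive weights $\theta_f$, write $\langle x,y\rangle_\theta=\sum_f\theta_fx_fy_f$, with norm $\|\cdot\|_\theta$. We call a circuit **$\Theta$-local** if it has the following two properties.

- **(L1)** For each edge $e$ there are weights "centered at $e$", with $\theta_e=1$ and $\sum_f\theta_f\le\Theta$, such that $|\langle j,y\rangle_\theta|\le\frac1{4r}\|j\|_\theta\|y\|_\theta$ for all $j\in\mathcal C$ and $y\in\mathcal C^\perp$.
- **(L2)** Each edge has an endpoint of degree at most $\Theta$ and lies on a cycle of length at most $\Theta$. If $f$ lies on a cycle avoiding $e$, it lies on such a cycle of length at most $\Theta$.

Every circuit is $M$-local, with $\theta\equiv1$. Property (L1) holds with $\Theta$ independent of $M$ when $\Omega$ decays exponentially on a lattice, the kind of decay discussed in Refs. [1,11]. The Supporting Information verifies (L1) and (L2), with $\Theta$ independent of $M$, for two families:

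- strips of the square lattice of fixed width, including ladders;
- grounded lattices, meaning finite subgraphs of $\mathbb Z^d$ without isolated nodes in which each node is also joined to one common electrode.

## III. Results

All derivations are in the Supporting Information. Throughout, $c=2\times10^{-5}$. Constants are not optimized.

### A. Bounds for arbitrary topologies

**Result 1.** *For every circuit and every initial state, which may depend on the sources,*

$$\mathbb E\,m(t)\le\frac{40\,r^4p_0\,\kappa}{t}. \tag{5}$$

*For $\alpha=0$ and each $t\ge p_0$ there is an initial state, depending on $S$ and $t$, for which*

$$\mathbb E\,m(t)\ge\frac{c\,p_0}{r^5}\,\frac LM\,\frac1t. \tag{6}$$

One has $\kappa\le4$ for square lattices and $\kappa\le3$ for complete graphs. Moreover, $1-\Omega_{ee}$ is the effective resistance across $e$. It is at most $2/\lambda_2$, where $\lambda_2$ is the Laplacian gap. Random $d$-regular graphs have $\lambda_2\ge d-2\sqrt{d-1}-o(1)$ with high probability [21], so $\kappa$ is also bounded for them when $d\ge7$.

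For $\alpha=0$, no family with bounded $\kappa$ can therefore have an asymptotic exponent below one, or a logarithmic decay, in either order of the limits $t\to\infty$ and $M\to\infty$.

### B. Exact relaxation law

Now fix an initial state that does not depend on the sources, and an edge $e$. The amplitude is built from the following quantities.

Let $K$ be the set of edges *in series* with $e$, namely those $f$ for which every cycle through $f$ contains $e$. There are signs $\chi_f$, with $\chi_e=1$, such that $j_f=\chi_fj_e$ for all $j\in\mathcal C$ and $f\in K$.

Given the other sources, exactly one value $\hat S_e\in\mathbb R$ of $S_e$ makes $i_e^*=0$. We call the circuit with this source and with $\alpha=0$ *balanced*, and mark its quantities with hats. Its trajectory $\hat w(t)$ starts from the given initial state. We show below that the limits $\omega_f=\hat w_f(\infty)$ exist almost surely for $f\in K$. Define

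$$Z_e=\frac1{G(\hat R^*)_{ee}},\qquad \zeta_e(q)=Z_e+\xi\sum_{f\in K}[\omega_f+\chi_fq]_0^1,$$

where $[\cdot]_0^1$ denotes truncation to $[0,1]$. Finally, set

$$\Lambda_e=\mathbb E\left[p(\hat S_e)\int_{-\omega_e}^{1-\omega_e}\big|\omega_e+q-\mathbf 1\{q>0\}\big|\,\zeta_e(q)\,dq\right],\qquad \Lambda=\frac1M\sum_e\Lambda_e. \tag{7}$$

When $K=\{e\}$ the integral equals

$$\tfrac12Z_e\,\omega_e^2+\tfrac12(Z_e+\xi)(1-\omega_e)^2+\tfrac\xi3\left[\omega_e^3-(1-\omega_e)^3\right].$$

**Result 2.** *There are $C,\gamma>0$, depending only on $r$, $p_0$ and $\Theta$, such that in every $\Theta$-local circuit and for $t\ge1$,*

$$\left|\,\mathbb E\,m(t)-\frac\Lambda t\,\right|\le C\left(t^{-1-\gamma}+|\alpha|\right). \tag{8}$$

*The same estimate holds for each $\mathbb E\,u_e(t)$, with $\Lambda_e$ in place of $\Lambda$. For every circuit,*

$$\frac{c\,p_0}{r^5}\,\frac LM\le\Lambda\le\frac{r\,p_0\,\kappa}{2}. \tag{9}$$

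Equation (8) is our main result. Taking $\Theta=M$ and $\alpha=0$ shows that the exponent is exactly one on every graph. For strips and grounded lattices the convergence is uniform in $M$, so the law also holds when $M\to\infty$ is taken first. Weak volatility leaves it intact for $1\ll t\ll1/|\alpha|$.

The tail comes from edges whose source lies within $O(1/t)$ of the balancing value. Such an edge carries a current of order $1/t$ and is still moving at time $t$. The main work is to show that, on this rare event, the rest of the circuit acts on the edge as a fixed linear resistance.

The density of loops does not determine $\Lambda$. Join $n$ squares at one node. Then $M=4n$, $L=n$ and $\Lambda\le2rp_0$. Joining instead $n-1$ triangles and one ring of length $n+3$ gives the same $M$ and $L$, but $\Lambda$ then grows at least as $\sqrt n$.

### C. Aging and single samples

**Result 3.** *In the setting of Result 2 with $\alpha=0$, uniformly in $\lambda\ge1$,*

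$$\frac1M\sum_e\mathbb E\,|w_e(\lambda t)-w_e(t)|=\frac\Lambda t\left(1-\frac1\lambda\right)+O(t^{-1-\gamma}). \tag{10}$$

*Along any family of $\Theta$-local circuits with fixed $\Theta$,*

$$\lim_{t\to\infty}\limsup_{M\to\infty}\ \mathbb E\,|t\,m(t)-\Lambda|=0. \tag{11}$$

After normalization by $\mathbb E\,m(t)$, the two-time function thus tends to $1-1/\lambda$. This limit is independent of the graph, of $r$ and of $p$.

### D. Window functions

The boundaries are often imposed instead by a window [20], so that $\dot w_e=F(w_e)i_e$. Take $F$ Lipschitz, with $F(0)=F(1)=0$ and $0<F\le1$ in between. For this rule, every graph and every fixed interior initial state satisfy $w(t)\to w^*$ almost surely, and

$$\mathbb E\,m(t)\ge\frac{c\,p_0}{r^4}\,\frac LM\,\frac1t\qquad(t\ge p_0). \tag{12}$$

## IV. Discussion

We have derived the slow relaxation proposed in Ref. [1] from the full nonlinear equation with its constraints. The exponent and the aging function are universal. The amplitude depends on the graph and on the initial state through Eq. (7). For identical nonvolatile memristors, fitted exponents below one describe a transient.

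One case remains open. For hard boundaries and nonlocal families, such as random regular graphs or the ungrounded square lattice, our error constants in Eq. (8) depend on $M$. The bounds (5), (6) and (9) hold there, but we have not proved a size-independent lower bound on $\mathbb E\,m(t)$ for a fixed initial state. Equation (12) provides one only for windowed devices. We also make no claim about active components, or about the unequal devices and times beyond $1/|\alpha|$ that may be relevant to Ref. [4].

## Supporting Information

We write $a_e=|i_e^*|$ and $\delta=i-i^*$. Norms without a subscript are Euclidean. Differential inequalities hold at almost every time.

### A. Statistics of the steady currents

The secant slopes of $g$ lie in $[1,r]$. Subtracting Eq. (4) for two source vectors therefore gives

$$i^*(S)-i^*(S')=G(\tilde R)(S-S')$$

for some diagonal $\tilde R$ with entries in $[1,r]$. By Eq. (3), $i^*$ is 1-Lipschitz in $S$, and $i_e^*$ increases with $S_e$ with slope between $\Omega_{ee}/r$ and $\Omega_{ee}$. Hence $\hat S_e$ exists and is unique. Averaging over $S_e$ alone gives

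$$\mathbb P(a_e\le\epsilon)\le2rp_0\,\epsilon/\Omega_{ee}. \tag{13}$$

For a bound in the other direction we use two facts about the Cheeger constant. This is the infimum, over sets $E$, of the boundary measure of $E$ divided by $\min(\mathbb P(E),1-\mathbb P(E))$.

- For an even log-concave density on the line it equals $2p_0$ [18].
- Passing to a product measure, in any dimension, reduces it by at most a factor $2\sqrt6$ [17].

Put $h=p_0/\sqrt6$. Applying these facts to the level sets of a 1-Lipschitz function $\Phi(S)$ and integrating, we get

$$\mathbb P(\Phi>b+x)\le e^{-hx}\,\mathbb P(\Phi>b)\quad\text{if }\ \mathbb P(\Phi>b)\le\tfrac12,\ x\ge0. \tag{14}$$

Choose signs $\tau_e$ such that $\pi_e=\mathbb P(\tau_ei_e^*>0)\le\frac12$. We claim that

$$\mathbb P(a_e\le\epsilon)\ge\pi_e(1-e^{-h\epsilon}),\qquad \sum_e\pi_e\ge\frac L{288\,r^4}. \tag{15}$$

The first inequality follows from Eq. (14). That equation also gives $\mathbb E\mu_e^2\le2\pi_e/h^2$ for $\mu_e=(\tau_ei_e^*)_+$.

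For the second, set $\bar R_e=1$ if $\tau_e=1$ and $\bar R_e=r$ otherwise. Then $g(i^*)=\bar Ri^*+\xi\mu$, so the linear response $\bar\imath=G(\bar R)S$ satisfies $\|\bar\imath-i^*\|\le\xi\|\mu\|$. Consequently $\|(\tau\bar\imath)_+\|\le r\|\mu\|$.

The matrix $\bar R$ is deterministic, so $\bar\imath$ has a symmetric law. With $\sigma^2=\mathbb ES_e^2$,

$$\frac{\sigma^2L}{2r^2}\le\frac{\sigma^2}2\,\mathrm{tr}\,G(\bar R)^2=\mathbb E\|(\tau\bar\imath)_+\|^2\le\frac{2r^2}{h^2}\sum_e\pi_e.$$

A density bounded by $p_0$ has variance at least $1/(12p_0^2)$. Thus $h^2\sigma^2\ge1/72$, which proves Eq. (15).

### B. Dissipation inequality

The hard boundary enters only through the inequality

$$(w_e-z)\dot w_e\le(w_e-z)(i_e+\alpha w_e)\quad\text{for all }z\in[0,1]. \tag{16}$$

Let $v=Ri$ and $v^*=g(i^*)$, so that $\delta\in\mathcal C$ and $v-v^*\in\mathcal C^\perp$. On each edge there are two cases.

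- If $w_e^*=1$, then $v_e-v_e^*=R_e\delta_e-\xi u_ea_e$. Set $D_e=R_e\delta_e^2+\xi u_ea_e^2$.
- If $w_e^*=0$, then $v_e-v_e^*=\delta_e+\xi u_ei_e$. Set $D_e=\delta_e^2+\xi u_ei_e^2$.

In both cases direct substitution gives

$$\delta_e(v_e-v_e^*)=\xi a_e(w_e-w_e^*)\,i_e+D_e.$$

We also have

$$D_e\ge\delta_e^2,\qquad D_e\ge\xi u_ea_e^2/r,\qquad (v_e-v_e^*)^2\le rD_e.$$

For $w_e^*=0$ the middle bound follows by minimizing $(i_e+a_e)^2+\xi u_ei_e^2$ over $i_e$. The last bound is the Cauchy–Schwarz inequality.

Take $\theta\equiv1$ or any weights from (L1), and define

$$V=\tfrac12\sum_e\theta_ea_eu_e^2,\qquad D=\sum_e\theta_eD_e,\qquad Q=4r\alpha^2\sum_e\theta_e\mathbf 1\{a_e\le4r|\alpha|\}.$$

The bounds above give $\langle\delta,v-v^*\rangle_\theta\le D/4$. By Eq. (16),

$$\xi\dot V\le-\tfrac34D+\xi|\alpha|\sum_e\theta_ea_eu_e.$$

In the last term, edges with $a_e>4r|\alpha|$ contribute at most $D/4$, and the others at most $\xi Q$. Hence $\xi\dot V\le-D/2+\xi Q$, and

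$$\dot V\le-\frac1{2r}\sum_e\theta_ea_e^2u_e+Q,\qquad \int_{t_1}^{t_2}\|\delta\|_\theta^2\,ds\le2\xi\,[V(t_1)+(t_2-t_1)Q]. \tag{17}$$

We also need a pointwise bound. While $u_e>0$, Eq. (16) gives

$$\dot u_e\le-a_e+|\delta_e|+|\alpha|. \tag{18}$$

Suppose $a_et\ge8$. Then $|\alpha|\le a_e/4$. Using $|\delta_e|\le a_e/2+\delta_e^2/(2a_e)$, we find $\dot u_e\le-a_e/4+\delta_e^2/(2a_e)$. Integrate from the last zero of $u_e$ in $[t/2,t]$, or from $t/2$ if there is none. Since $u_e\le1$, in both cases

$$a_eu_e(t)\le\frac12\int_{t/2}^t\delta_e^2\,ds\qquad(a_et\ge8). \tag{19}$$

### C. Derivation of Result 1

Take $\theta\equiv1$, and let an overline denote the average over edges and sources. By Eq. (13), $\overline{\mathbf 1\{a\le\epsilon\}}\le\rho\epsilon$ with $\rho=2rp_0\kappa$.

Let $Y=\frac12\overline{au^2}$. Splitting at $a=\epsilon$ gives $2Y\le\rho\epsilon^2+\overline{a^2u}/\epsilon$. The choice $\epsilon=\sqrt{Y/\rho}$ yields $\overline{a^2u}\ge Y^{3/2}/\sqrt\rho$. Since $\mathbb EQ/M\le16r^2\rho|\alpha|^3$, Eq. (17) implies

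$$\dot Y\le-\frac{Y^{3/2}}{2r\sqrt\rho}+\frac{16r^2\rho}{t^3}.$$

The function $36r^2\rho/t^2$ is a supersolution and diverges at $t=0$, so it bounds $Y$. Equation (17) then gives $\int_{t/2}^t\overline{\delta^2}\,ds\le304\,\xi r^2\rho/t^2$. By Eq. (19),

$$\mathbb E\,m(t)\le\frac{8\rho}t+\frac t{16}\cdot\frac{304\,\xi r^2\rho}{t^2}\le\frac{19r^3\rho}t.$$

This proves Eq. (5).

For the lower bound, let $\alpha=0$, $\epsilon=1/(16rt)$ and $T=\{e:a_e\le\epsilon\}$. Start with $u_e=1$ on $T$ and $u_e=0$ elsewhere. Then $V(0)\le\epsilon|T|/2$, so $\int_0^\infty\|\delta\|^2ds\le\xi\epsilon|T|$. The total distance traveled by the memristors in $T$ is at most

$$\sum_{e\in T}\int_0^t|i_e|\,ds\le|T|\left(\epsilon t+\sqrt{\xi\epsilon t}\right)\le|T|/2.$$

Thus $m(t)\ge|T|/(2M)$. For $t\ge p_0$, Eq. (15) gives $\mathbb E|T|\ge\frac12h\epsilon L/(288r^4)$, and Eq. (6) follows.

### D. Local freezing

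In a $\Theta$-local circuit there is a constant $C_1=C_1(r,\Theta)$ such that, for all real sources, all initial states and all edges,

$$|\delta_e(t)|\le C_1/t,\qquad u_e(t)=0\ \text{ whenever }a_et\ge C_1. \tag{20}$$

To prove this, take weights centered at $e$. For $j=G(R)y$, property (L1) gives

$$\|j\|_\theta^2\le\langle j,y\rangle_\theta+\langle j,Rj-y\rangle_\theta\le\tfrac54\|j\|_\theta\|y\|_\theta+\tfrac14\|j\|_\theta^2.$$

Therefore

$$|(Gy)_e|\le\|Gy\|_\theta\le2\|y\|_\theta\le2\sqrt\Theta\,\|y\|_\infty. \tag{21}$$

By Cauchy–Schwarz, $4V^2\le\Theta\sum_f\theta_fa_f^2u_f$. Equation (17) becomes

$$\dot V\le-\frac{2V^2}{r\Theta}+\frac{4r\Theta}{t^2},$$

and comparison gives $V\le2r\Theta/t$. Hence $\int_{t/2}^t\delta_e^2\,ds\le12\xi r\Theta/t$. With Eq. (19), or trivially if $a_et<8$, we obtain $a_eu_e(t)\le8r^2\Theta/t$. This holds on every edge, because $e$ was arbitrary.

Since $R\delta+(R-R^*)i^*\in\mathcal C^\perp$, we have $\delta=-G(R)(R-R^*)i^*$. Equation (21) then gives $|\delta_e(t)|\le C_0/t$ with $C_0=16r^3\Theta^{3/2}$.

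Set $C_1=2C_0+3$. If $a_et\ge C_1$, Eq. (18) gives $\dot u_e\le-2/t$ on $[t/2,t]$ whenever $u_e>0$. Thus $u_e(t)=0$, which proves Eq. (20).

### E. Derivation of Result 2

Fix $e$, and let $\mathbf e$ be the corresponding unit vector. Put $U=S_e-\hat S_e$ and $X=r\Theta C_1$. Below, $C$ denotes constants depending only on $r,p_0,\Theta$.

A loop current that vanishes on $e$ vanishes on $K$. Evaluating on a cycle then gives $j_f=\chi_fj_e$ with $\chi_f=\pm1$. Hence $K$ is contained in every cycle through $e$, and $|K|\le\Theta$. On $K$ we have $\hat\imath^*_f=0$ and $\hat R^*_f=1$. By Eq. (3),

$$\mathcal Z(w):=Z_e+\xi\sum_{f\in K}w_f\in[1/\Omega_{ee},\,r/\Omega_{ee}]\subset[1,r\Theta]. \tag{22}$$

In particular $\Lambda_e\le C$, so it suffices to prove Eq. (8) for $t\ge X$.

Since $a_e\ge|U|/(r\Theta)$, Eq. (20) shows that $u_e(t)=0$ unless $|U|\le X/t$. We may therefore assume $|U|\le X/t$ and $|\hat S_e|\le2$.

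**Step 1: only weak edges differ from the balanced steady state.** For $0<s\le t$ and any edge $f$,

$$w_f(s)\ne\hat w_f^*\quad\Longrightarrow\quad|\hat\imath_f^*|\le2X/s\ \text{ and }\ |i_f(s)|\le2X/s. \tag{23}$$

Indeed, either $u_f(s)>0$, which gives $a_f<C_1/s$, or $w_f^*\ne\hat w_f^*$, which gives $a_f\le|i_f^*-\hat\imath_f^*|\le|U|$. In both cases $a_f\le X/s$. Equation (23) follows from $|i_f^*-\hat\imath_f^*|\le|U|$ and Eq. (20). For the balanced trajectory it holds for all $s>0$.

**Step 2: an exact equation for the slow current.** Kirchhoff's laws give

$$i-\hat\imath^*=G(\hat R^*)\left[U\mathbf e-(R-\hat R^*)i\right].$$

Take the component $e$. The matrix $G$ is symmetric with columns in $\mathcal C$, so $G_{ef}=\chi_fG_{ee}$ for $f\in K$. Moving these terms to the left gives

$$\mathcal Z(w)\,i_e=U+n(s),\qquad n=-Z_e\,\big(G(\hat R^*)y\big)_e, \tag{24}$$

where $y$ is the restriction of $(R-\hat R^*)i$ to the edges outside $K$. By Eqs. (21) and (23), with weights centered at $e$,

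$$|n(s)|\le\bar n(s):=\frac Cs\Big(\sum_{f\notin K}\theta_f\,\mathbf 1\{|\hat\imath_f^*|\le2X/s\}\Big)^{1/2}.$$

The bound $\bar n$ does not depend on $S_e$. This is what allows us to use it on the rare event $|U|\le X/t$.

The vector $\hat\imath^*$ is the minimizer on the subspace $\{j\in\mathcal C:j_e=0\}$. It is therefore the steady current of the circuit with $e$ deleted. In that circuit each $f\notin K$ lies on a cycle of length at most $\Theta$, by (L2). Equation (13) gives $\mathbb P(|\hat\imath_f^*|\le\epsilon)\le2rp_0\Theta\epsilon$, and Jensen's inequality gives $\mathbb E\,\bar n(s)\le Cs^{-3/2}$. Thus

$$\mathcal E(s):=\int_s^\infty\bar n(s')\,ds'\quad\text{satisfies}\quad\mathbb E\,\mathcal E(s)\le Cs^{-1/2}.$$

For the balanced trajectory, Eq. (24) gives $|\hat\imath_e(s)|\le\bar n(s)$ at all times. The limits $\omega_f$ therefore exist almost surely, and

$$|\hat w_f(s)-\omega_f|\le\mathcal E(s)\qquad(f\in K). \tag{25}$$

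**Step 3: early times.** Let $\Delta=w-\hat w$. With products taken componentwise,

$$i-\hat\imath=G(R)\left[U\mathbf e-\xi\,\Delta\,\hat\imath\right].$$

If $\Delta_f(s)\ne0$, one of the two trajectories differs from $\hat w_f^*$. Then $|\hat\imath_f(s)|\le3X/s$, by Eqs. (23) and (20). Also $|\hat\imath_f|\le4\sqrt\Theta$ by Eq. (21).

Put $k=2\xi(3X+4\sqrt\Theta)$. Apply Eq. (16) to both trajectories, and then Eq. (21) with weights centered at any edge $f$:

$$\frac d{ds}\|\Delta\|_\theta\le2\sqrt\Theta\,(|U|+|\alpha|)+\frac k{1+s}\|\Delta\|_\theta.$$

Since $\Delta(0)=0$, Gronwall's inequality yields

$$|\Delta_f(s)|\le C(1+s)^{k+1}/t. \tag{26}$$

**Step 4: late times.** Let $z_f(s)$, for $f\in K$, solve $\dot z_f=\chi_fU/\mathcal Z(z)$ with hard boundaries and $z_f(0)=\omega_f$. Its current never changes sign, so

$$z_f=[\omega_f+\chi_fq]_0^1,\qquad \phi(q):=\int_0^q\zeta_e(q')\,dq'=Us.$$

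Equations (16), (22) and (24) give, in the Euclidean norm on $K$,

$$\frac d{ds}\|w-z\|\le\sqrt\Theta\,\big(\bar n(s)+|\alpha|\big)+\xi\Theta|U|\,\|w-z\|.$$

The Gronwall factor up to time $t$ is at most $e^{\xi\Theta X}$.

We start this comparison at $s_1=t^{2\gamma}$, with $\gamma=1/(2k+3)$. At that time Eqs. (25) and (26), together with $|z_f(s_1)-\omega_f|\le|U|s_1$, give $\|w-z\|\le C[t^{-\gamma}+\mathcal E(s_1)]$. Because $w_e^*=\mathbf 1\{U>0\}$, we conclude that

$$|u_e(t)-H(Ut)|\le\eta(t):=C\left[t^{-\gamma}+\mathcal E(t^{2\gamma})+|\alpha|t\right], \tag{27}$$

where

$$H(x)=\left|\,[\omega_e+\phi^{-1}(x)]_0^1-\mathbf 1\{x>0\}\right|.$$

Neither $H$ nor $\eta$ depends on $S_e$. Moreover $\mathbb E\,\eta(t)\le C(t^{-\gamma}+|\alpha|t)$, and $H(x)=0$ for $|x|\ge X$.

**Step 5: averaging over $S_e$.** With $x=Ut$, Eq. (27) gives

$$t\,\mathbb E\,u_e(t)=\mathbb E\int_{-X}^Xp(\hat S_e+x/t)\,H(x)\,dx+O(t^{-\gamma}+|\alpha|t).$$

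The density $p$ may be discontinuous, so removing the shift $x/t$ needs an argument. Let $b\in\mathcal C^\perp$ be the incidence vector of an endpoint of $e$ of degree at most $\Theta$, with sign chosen so that $b_e=1$. Adding $\epsilon b$ to $S$ does not change $i^*$. Hence shifting each other source by $\epsilon b_f$ shifts $\hat S_e$ by exactly $\epsilon$.

Since $p$ is unimodal, $\int|p(x+\epsilon)-p(x)|\,dx\le2p_0|\epsilon|$. The shift therefore changes the probability of any event by at most $\Theta p_0|\epsilon|$. It follows that $\hat S_e$ has a density bounded by $\Theta p_0$, and

$$\mathbb E\,|p(\hat S_e+\epsilon)-p(\hat S_e)|\le2\Theta p_0^2|\epsilon|. \tag{28}$$

Removing the shift thus costs $O(1/t)$. The substitution $x=\phi(q)$ turns the remaining integral into Eq. (7). Averaging over $e$ proves Eq. (8).

**Step 6: size of the amplitude.** Without the factor $\zeta_e$, the integral in Eq. (7) is $\frac12[\omega_e^2+(1-\omega_e)^2]$, which lies in $[\frac14,\frac12]$. By Eq. (22),

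$$\frac{\mathbb E\,p(\hat S_e)}{4\,\Omega_{ee}}\le\Lambda_e\le\frac{rp_0}{2\,\Omega_{ee}}. \tag{29}$$

The event $a_e\le\epsilon$ implies $|U|\le r\epsilon/\Omega_{ee}$. Letting $\epsilon\to0$ and using Eqs. (15) and (28), we get $2r\,\mathbb E\,p(\hat S_e)/\Omega_{ee}\ge h\pi_e$. Hence $\Lambda_e\ge h\pi_e/(8r)$, and Eq. (15) completes the proof of Eq. (9).

For the example of Sec. III B, consider a ring of length $\ell$ attached at one node. Here $\Omega_{ee}=1/\ell$, and $U$ is a signed sum of $\ell$ sources. Its density is even and log-concave, with variance $\ell\sigma^2\le\ell$. Its value at zero, which is $\mathbb E\,p(\hat S_e)$, is therefore at least $(12\ell)^{-1/2}$. Equation (29) gives $\Lambda_e\ge\frac14\sqrt{\ell/12}$ on the ring, which contains more than a quarter of the edges.

### F. Derivation of Result 3

Since $w_e^*\in\{0,1\}$,

$$|w_e(\lambda t)-w_e(t)|=u_e(t)-u_e(\lambda t)+2\big(u_e(\lambda t)-u_e(t)\big)_+.$$

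The last term vanishes unless $|U|\le X/(\lambda t)$. In that case Eq. (27) applies at both times, and $H(\lambda Ut)\le H(Ut)$. The term is then at most $2\eta(t)+2\eta(\lambda t)$, so its mean is $O(t^{-1-\gamma})$. Equation (10) now follows from Eq. (8).

For Eq. (11), fix $t$ and define $m_\epsilon=M^{-1}\sum_eu_e\min(1,a_e/\epsilon)$. Equation (13) gives $\mathbb E|m-m_\epsilon|\le C\epsilon$. Each summand is 1-Lipschitz in $w_e$ and $\epsilon^{-1}$-Lipschitz in $i_e^*$.

For sources in $[-1,1]$ all currents are bounded by $2\sqrt\Theta$. The comparison of Step 3, now in the Euclidean norm, shows that $S\mapsto w(t)$ is Lipschitz with constant $te^{2\xi\sqrt\Theta t}$. Thus $m_\epsilon$ has Lipschitz constant $M^{-1/2}(te^{2\xi\sqrt\Theta t}+\epsilon^{-1})$.

By Eq. (14), the mean deviation of $m_\epsilon$ from its median is at most this constant divided by $h$. Choosing $\epsilon=M^{-1/4}$ shows that $\mathbb E|m-\mathbb Em|\to0$ as $M\to\infty$. Together with Eq. (8) this proves Eq. (11).

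### G. Window functions

We integrate Kirchhoff's laws in time, as in flux–charge analysis [19]. Let $q=\int_0^ti\,ds$. Then $w_e=\psi_e(q_e)$, where $\psi_e'=F(\psi_e)$ and $\psi_e(0)=w_e(0)$. With $\varphi_e(x)=\int_0^x(1+\xi\psi_e)$ we have

$$q\in\mathcal C,\qquad\varphi(q)-tS\in\mathcal C^\perp.$$

The secant argument of Sec. A shows that $q$, and hence $w_e(t)$, is $t$-Lipschitz in $S$. Since $\varphi_e(x)-g(x)=o(|x|)$ and $\|q\|\le t\|S\|$, it also shows that $q/t\to i^*$. Hence $w\to w^*$ almost surely.

Both values of $w_e^*$ have probability at least $\pi_e$. If $\mathbb P(w_e<\frac14)$ or $\mathbb P(w_e>\frac34)$ is less than $\pi_e/2$, then $\mathbb Eu_e\ge\pi_e/8$.

Otherwise assume $\mathbb P(w_e>\frac12)\le\frac12$, the opposite case being symmetric. Equation (14) gives

$$\mathbb P(\tfrac12<w_e\le\tfrac34)\ge(e^{h/(4t)}-1)\,\mathbb P(w_e>\tfrac34)\ge\frac{h\pi_e}{8t}.$$

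In both cases $\mathbb Eu_e\ge h\pi_e/(32t)$ for $t\ge p_0$. Equation (15) now gives Eq. (12).

### H. Examples of local circuits

Suppose the edges have positions $x_f\in\mathbb Z^d$, with a bounded number per site, and that $|\Omega_{ff'}|\le C_2e^{-\nu_0|x_f-x_{f'}|}$. Take $\theta_f=e^{-2\nu|x_f-x_e|}$. For $j\in\mathcal C$ and $y\in\mathcal C^\perp$,

$$\langle j,y\rangle_\theta=\sum_{f,f'}y_f\,(\theta_f-\theta_{f'})\,\Omega_{ff'}\,j_{f'}.$$

In the variables $\sqrt\theta\,y$ and $\sqrt\theta\,j$, the kernel is bounded by $2|\Omega_{ff'}|\sinh(\nu|x_f-x_{f'}|)$. Its row and column sums tend to zero as $\nu\to0$, uniformly in the size. By Schur's test, (L1) holds for a small $\nu$ independent of $M$.

The required decay follows from a standard argument [22]. Let $P$ be a symmetric nearest-neighbor matrix with spectrum in $[\lambda_-,\lambda_+]$, where $\lambda_->0$. Then

$$P^{-1}=\lambda_+^{-1}\sum_{n\ge0}(I-P/\lambda_+)^n.$$

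The $n$th power has range $n$ and norm at most $(1-\lambda_-/\lambda_+)^n$. Hence the entries of $P^{-1}$ decay exponentially.

*Strips.* For a strip $b$ cells wide, use the cells as a basis of loops. Then $P=AA^t$ has spectrum in $[2-2\cos\frac\pi{b+1},\,8]$, and $\Omega=A^tP^{-1}A$.

For (L2), the only nontrivial case is when $e$ and $f$ lie on a common cell. If $e$ borders a second cell, use the boundary of the union of the two cells. If only $f$ borders a second cell, use that cell. If neither does, the two edges are in series. Cycles of length at most 6 therefore suffice.

*Grounded lattices.* Let $B$ be the incidence matrix without the row of the common electrode. Then $P=BB^t$ is the identity plus the lattice Laplacian, with spectrum in $[1,1+4d]$, and $\Omega=I-B^tP^{-1}B$.

Each edge has an endpoint of degree at most $2d+1$ and lies on a triangle through the electrode. Suppose $e$ is another edge of the triangle chosen for $f$. It can be bypassed through one further lattice neighbor and its ground edge. If no suitable neighbor exists, $e$ and $f$ are in series. Cycles of length at most 4 therefore suffice.
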